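\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,fullpage,hyperref}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fpt}{\mathbb{F}_p^\times}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}^1(\mathbb{F}_p)}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof for the exponent of distribution of $d_3$]{A short
proof for the exponent of distribution of the ternary divisor function}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{11N37, 11L05, 11L07}

\keywords{Ternary divisor function, arithmetic progressions,
Kloosterman sums, plane lattices}

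\begin{abstract}
We give a short proof of the theorem of Fouvry, Kowalski and Michel that
$d_3$ has exponent of distribution $1/2+1/46$ to prime moduli. The
argument in fact reaches Sharma's exponent $1/2+1/30$. In place of
automorphic forms or the delta method, it uses changes of basis in plane
lattices and one application of Cauchy's inequality.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

Let $d_3(n)$ count the ordered factorizations $n=m_1m_2m_3$ into positive
integers. One expects the sum of $d_3(n)$ over $n\leq x$ to be shared
equally among the invertible classes modulo $q$, as long as
$q\leq x^{1-\eps}$. If this holds for $q\leq x^{\Theta-\eps}$, with an
error $O(xq^{-1}(\log x)^{-A})$ for every $A$, then $\Theta$ is called an
\emph{exponent of distribution} for $d_3$. The difficulty is to go beyond
$\Theta=1/2$.

Friedlander and Iwaniec \cite{FI} were the first to do so, with
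$\Theta=1/2+1/230$, and Heath-Brown \cite{HB} then reached $1/2+1/82$.
For prime moduli, Fouvry, Kowalski and Michel \cite[Theorem 1.1]{FKM}
obtained $1/2+1/46$. Their proof rests on their bounds for algebraic twists
of Eisenstein series \cite{FKM1,FKM2}, which come from an amplified
Kuznetsov formula. Sharma \cite{Sh} later obtained $1/2+1/30=8/15$ for
squarefree moduli and for high powers of odd primes, by an amplified delta
method combined with Voronoi summation. We give a much shorter proof of
these last two results for prime moduli.

\begin{theorem}\label{main}
Let $\eps>0$ and $x\geq2$. If $p$ is a prime with
$$
p\leq x^{\frac12+\frac1{30}-\eps}
$$
and $a$ is an integer not divisible by $p$, then
$$
\sum_{\substack{n\leq x\\ n\equiv a\bmod p}}d_3(n)
=\frac1{p-1}\sum_{\substack{n\leq x\\ (n,p)=1}}d_3(n)
+O\Bigl(\frac{x^{1-\eps/32}}{p}\Bigr),
$$
with an implied constant depending on $\eps$ alone.
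\end{theorem}

This contains \cite[Theorem 1.1]{FKM}, including the uniformity in $a$.
The exponent is Sharma's, and our contribution is the proof.

\subsection{Distribution on average}

Theorem 1.2 of \cite{FKM} gives the exponent $1/2+1/34$ for a fixed
integer $a$, on average over prime moduli. Its proof needs, in addition,
estimates of Bombieri, Friedlander and Iwaniec \cite{BFI}. Since
$1/34<1/30$, that theorem also follows from Theorem \ref{main}, by summing
over $p$.

\subsection{Remarks on the proof}

Poisson summation in two of the three variables leads to a sum
$$
T=\sum_{v\in\Zz^2}W(v)F(v).
$$
Here $W$ is a smooth weight on a box, and $F(m,n)$ is a linear combination
of Kloosterman sums which depends only on the slope $n/m$ modulo $p$. A
substitution $v=gu$, with $g$ an integer matrix, changes the slope by a
M\"obius transformation, and the different transforms of $F$ are almost
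orthogonal. So Cauchy's inequality gives a saving as soon as $T$ can be
rewritten using many matrices $g$ that distort the box in about the same
way (Lemma \ref{key}). If the box is much wider than it is high, we use
shears. Otherwise we use reduced bases of the sublattices of $\Zz^2$ of
prime index about $p^{1/8}$.

The only deep input is Theorem \ref{complete}, on complete sums. It is also
an input to \cite{FKM} (through \cite{FKM1,FKM2}) and to \cite{Sh}, and a
special case due to Birch and Bombieri is used in \cite{FI,HB}. Apart from
it we need only textbook facts. No modular forms, Bessel functions, delta
symbols or hyper-Kloosterman sums appear, and one lemma covers the two
ranges that \cite{FKM} and \cite{Sh} treat by different methods.

Several of the ideas come from earlier work.
\begin{enumerate}
\item The reduction to correlation sums indexed by $\mathrm{PGL}_2(\Fp)$
is the main theme of \cite{FKM1}. The gain from keeping the third variable
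inside the amplified sum, which is what produces $8/15$, is due to Sharma
\cite{Sh}.
\item Summing over sublattices of prime index is applying a Hecke
operator. Our use of it is an elementary form of amplification \cite{DFI},
close in spirit to Venkatesh's method for bounding periods \cite{Ve}.
Michel and Venkatesh \cite[\S1.2]{MV} explain the link between Burgess's
bound and the space of lattices.
\item Collecting points by their ratio modulo $p$ and counting
coincidences goes back to Burgess \cite{Bu}; see also \cite{FI}. The shears
replace the grouping of variables in \cite{HB,FKM}, and cover the same
range.
\end{enumerate}
What appears to be new is that the amplification can be carried out by a
change of variables in the sum itself.

\subsection{Notation}

The letters $p$ and $\ell$ denote primes, and a bar over a residue denotes
its inverse modulo $p$. We put $e(z)=\exp(2\pi iz)$ and
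$\widehat w(\xi)=\int w(t)e(-t\cdot\xi)\,dt$. The normalized Kloosterman
sum is the real-valued function on $\Pp$ given by
$$
K(r)=\frac1{\sqrt p}\sum_{t\in\Fpt}e\Bigl(\frac{rt+\bar t}{p}\Bigr)
\quad(r\in\Fpt),\qquad K(0)=K(\infty)=0.
$$
Vectors are regarded as columns. The \emph{slope} of a non-zero vector
$(m,n)\in\Fp^2$ is $n/m\in\Pp$. The group $\mathrm{GL}_2(\Fp)$ acts on
slopes by M\"obius transformations, and the matrices that act by dilations
$r\mapsto cr$ are exactly the diagonal ones. For matrices $g,g'$ invertible
modulo $p$, we write $g\sim g'$ if $g'g^{-1}$ is diagonal modulo $p$.

\section{Summation formulas}

\subsection{Poisson summation}

For a triple $\bV=(V_1,V_2,V_3)$ of smooth functions with compact support
in $(0,\infty)$, put
$$
S(\bV;a)=\sum_{m_1m_2m_3\equiv a\bmod p}V_1(m_1)V_2(m_2)V_3(m_3).
$$

\begin{lemma}\label{poisson}
There is a number $C$, depending only on $\bV$ and $p$, such that for all
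$a$ coprime to $p$,
$$
S(\bV;a)=C+p^{-3/2}\sum_{\substack{m,n,h\in\Zz\\ p\nmid mnh}}
V_1(m)\widehat V_2\Bigl(\frac np\Bigr)\widehat V_3\Bigl(\frac hp\Bigr)
K(ahn\bar m).
$$
\end{lemma}

\begin{proof}
Fix $m_1=m$ and the class $y$ of $m_2$, so that
$m_3\equiv a\overline{my}$. Poisson summation in $m_2$ and $m_3$ gives
$$
S(\bV;a)=p^{-2}\sum_{p\nmid m}\sum_{n,h}
V_1(m)\widehat V_2\Bigl(\frac np\Bigr)\widehat V_3\Bigl(\frac hp\Bigr)
\sum_{y\in\Fpt}e\Bigl(\frac{ny+ah\overline{my}}p\Bigr).
$$
If $p\nmid nh$, the sum over $y$ is $\sqrt p\,K(ahn\bar m)$. If
$p\mid nh$, it is $-1$ or $p-1$, independently of $a$.
\end{proof}

\subsection{Summation over sublattices}

\begin{lemma}[Hecke relation]\label{hecke}
Let $f$ be a finitely supported function on $\Zz^2$, and write
$T(\Lambda)=\sum_{v\in\Lambda}f(v)$. For every prime $\ell$,
$$
T(\Zz^2)=\sum_{\Lambda}\bigl(T(\Lambda)-\ell\,T(\ell\Lambda)\bigr)
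+\ell^2\,T(\ell^2\Zz^2),
$$
where $\Lambda$ runs over the $\ell+1$ sublattices of index $\ell$ in
$\Zz^2$.
\end{lemma}

\begin{proof}
These sublattices correspond to the lines through the origin in
$\mathbb{F}_\ell^2$. A vector of $\ell\Zz^2$ lies in all of them, and any
other vector lies in exactly one. Hence
$T(\Zz^2)=\sum_\Lambda T(\Lambda)-\ell\,T(\ell\Zz^2)$. Now expand the last
term by the same identity, applied to $v\mapsto f(\ell v)$.
\end{proof}

\section{Results on Kloosterman sums}

We quote the following bounds for complete sums.

\begin{theorem}[Weil, Deligne, Katz]\label{complete}
We have $|K|\leq2$. For every $\gamma\neq1$ in $\mathrm{PGL}_2(\Fp)$, we
have
$$
\sum_{r\in\Pp}K(r)K(\gamma r)\ll\sqrt p,
$$
with an absolute implied constant.
\end{theorem}

The first assertion is Weil's bound. The second is a standard consequence
of Deligne's Riemann Hypothesis \cite{De} and of the properties of the
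Kloosterman sheaf \cite{Ka}. It is the case $k=2$, $h=0$ of
\cite[Corollary 1.6]{FKM3} for that sheaf; see also
\cite[Propositions 3.3 and 3.4]{DF}, the source used in \cite{Sh}. Our
convention at $0$ and $\infty$ changes the sum by $O(1)$.

Given complex numbers $(\alpha_c)_{c\in\Fpt}$, define
\begin{equation}\label{defF}
F(r)=\sum_{c\in\Fpt}\alpha_cK(cr)\qquad(r\in\Pp).
\end{equation}
Then $|F|\leq2\|\alpha\|_1$. For $g,g'\in\mathrm{GL}_2(\Fp)$, the maps
$r\mapsto c\cdot(gr)$ and $r\mapsto c'\cdot(g'r)$ coincide only if
$g\sim g'$, and then for just one value of $c/c'$. So Theorem
\ref{complete} gives
\begin{equation}\label{orth}
\sum_{r\in\Pp}F(gr)\overline{F(g'r)}
\ll p\,\|\alpha\|_2^2\,\mathbf 1_{g\sim g'}+\sqrt p\,\|\alpha\|_1^2.
\end{equation}

For $v\in\Zz^2$, let $F(v)$ be the value of $F$ at the slope of $v$ modulo
$p$, with $F(v)=0$ for $v\in p\Zz^2$. In particular $F(m,n)=0$ whenever
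$p\mid mn$. The next estimate is the heart of the paper. We prove it in
Section \ref{sec-prop}, after deducing Theorem \ref{main} from it.

\begin{proposition}\label{prop}
Let $M,N,\eta>0$. Let $W$ be a smooth function supported in
$[-M,M]\times[-N,N]$ such that
$$
|\partial_1^i\partial_2^jW|\leq M^{-i}N^{-j}\qquad(i+j\leq3).
$$
Put
$$
R=p^{1/8},\qquad
Z=\Bigl(MN+\frac{M^2N^2}{p}\Bigr)^{1/2+\eta},\qquad
\rho=\begin{cases}1&\text{if }M\geq RN,\\ R&\text{if }M<RN.\end{cases}
$$
Then
$$
\sum_{v\in\Zz^2}W(v)F(v)\ll_\eta
Z\Bigl(\frac pR\,\|\alpha\|_2^2+\rho\sqrt p\,\|\alpha\|_1^2\Bigr)^{1/2}\log p.
$$
\end{proposition}

\section{Preliminary reductions}

In this section and the next, implied constants may depend on $\eps$. Put
$$
\eta=\eps/16,\qquad Q=x^\eta,
$$
so that $Q^4p\leq x^{8/15}$. We may suppose that $x$ is large, and in
particular that $Q\geq3$. Let $S(x;a)$ be the left-hand side in Theorem
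\ref{main}. The main term there is the mean of $S(x;a')$ over
$a'\in\Fpt$. It therefore suffices to prove that
\begin{equation}\label{goal0}
S(x;a)-S(x;a')\ll x^{1-\eta/2}/p\qquad(a,a'\in\Fpt).
\end{equation}

Fix a smooth $\omega\geq0$, supported in $[-1,1]$, with
$\sum_{j\in\Zz}\omega(t-j)=1$. Let $M_1,M_2,M_3$ run over the numbers
$\exp(j/Q)$ with $j=0,1,2,\dots$, subject to $M_1M_2M_3\leq x$, and put
$$
V_i(t)=\omega\bigl(Q\log(t/M_i)\bigr)\qquad(t>0).
$$
This gives $O(Q^3\log^3x)$ triples $\bV$. For positive integers $m_i$ with
product $n$, the weight $\sum_{\bV}V_1(m_1)V_2(m_2)V_3(m_3)$ lies in
$[0,1]$. It is $1$ if $n\leq x\exp(-3/Q)$ and $0$ if $n\geq x\exp(3/Q)$.
Between these limits there are $O(x/(Qp))$ integers $n\equiv a\bmod p$,
each with $d_3(n)\ll x^{\eta/2}$. Thus
$$
S(x;a)=\sum_{\bV}S(\bV;a)+O(x^{1-\eta/2}/p).
$$
So \eqref{goal0} will follow once we show, for every $\bV$ and every
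$a\in\Fpt$, that
\begin{equation}\label{goal}
S(\bV;a)-C\ll Q^{-4}x/p,
\end{equation}
where $C$ does not depend on $a$. By symmetry we may assume that
$M_1\leq M_2\leq M_3$, and we then take $C$ from Lemma \ref{poisson}.

Each $V_i$ is supported in $[M_i/2,2M_i]$, and for $k\geq0$ we have
\begin{equation}\label{decay}
V_i^{(k)}\ll_k\Bigl(\frac Q{M_i}\Bigr)^k,\qquad
\frac{d^k\widehat V_i}{d\xi^k}\ll_kM_i^{k+1},\qquad
\widehat V_i(\xi)\ll_kM_i\Bigl(1+\frac{M_i|\xi|}Q\Bigr)^{-k}.
\end{equation}

\section{Conclusion of the proof of Theorem \ref{main}}

Define $F$ by \eqref{defF} with
$$
\alpha_c=\sum_{h\equiv\bar ac\bmod p}\widehat V_3\Bigl(\frac hp\Bigr)
=\sum_mV_3(m)\,e\Bigl(-\frac{\bar acm}p\Bigr),
$$
where the second equality is Poisson's formula. The first expression and
\eqref{decay} give
$\|\alpha\|_1\leq\sum_{h\neq0}|\widehat V_3(h/p)|\ll Qp$. The second gives
$\alpha_c\ll M_3$, so that $\|\alpha\|_2^2\ll QpM_3$. Lemma \ref{poisson}
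now reads
$$
S(\bV;a)-C=p^{-3/2}\sum_{m,n}V_1(m)\widehat V_2(n/p)F(m,n).
$$

Put $M=2M_1$ and $N=Q^2p/M_2$. Fix a smooth $\psi$, supported in $[-1,1]$
and equal to $1$ on $[-1/2,1/2]$. By \eqref{decay} with $k$ large,
inserting the factor $\psi(n/N)$ changes the right-hand side by $O(1)$.
Also by \eqref{decay}, the function $V_1(m)\widehat V_2(n/p)\psi(n/N)$ is a
constant of size $O(Q^6M_2)$ times a function $W$ as in Proposition
\ref{prop}. Since $MN=2Q^2pM_1/M_2\leq2Q^2p$, we have
$Z\log p\ll Q^3(pM_1/M_2)^{1/2}$. The proposition gives
\begin{align*}
S(\bV;a)-C&\ll1+Q^9p^{-1}(M_1M_2)^{1/2}
\Bigl(\frac{Qp^2M_3}R+\rho\,Q^2p^{5/2}\Bigr)^{1/2}\\
&\ll Q^{10}\Bigl(\frac xR+\rho M_1M_2\sqrt p\Bigr)^{1/2}.
\end{align*}

If $\rho=1$, we use $M_1M_2\leq x^{2/3}$. If $\rho=R$, then $M<RN$, which
gives $\rho M_1M_2\leq Q^2R^2p=Q^2p^{5/4}$. In either case, writing
$t=px^{-8/15}$, we find
$$
|S(\bV;a)-C|^2\ll Q^{22}\bigl(xp^{-1/8}+x^{2/3}p^{1/2}+p^{7/4}\bigr)
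=Q^{22}\,\frac{x^2}{p^2}\bigl(t^{15/8}+t^{5/2}+t^{15/4}\bigr).
$$
As $t\leq x^{-\eps}=Q^{-16}$, this is $O(Q^{-8}x^2/p^2)$. We have proved
\eqref{goal}, and with it Theorem \ref{main}.\qed

\section{Proof of Proposition \ref{prop}}\label{sec-prop}

Implied constants now depend at most on $\eta$. For a lattice
$\Lambda\subset\Zz^2$, put
$$
T(\Lambda)=\sum_{v\in\Lambda}W(v)F(v).
$$
Only points $v=(m,n)$ with $1\leq|m|\leq M$ and $1\leq|n|\leq N$
contribute. So we may assume that $M,N\geq1$, and for integers $k\geq1$ we
have the trivial bound
\begin{equation}\label{trivial}
T(k\Zz^2)\ll k^{-2}MN\|\alpha\|_1\leq k^{-2}Z\sqrt p\,\|\alpha\|_1.
\end{equation}
With $k=1$, this proves the proposition for bounded $p$. From now on we
assume that $p>16$.

\subsection{Changing the basis}

Give $\Rr^2$ the Euclidean norm $\|(m,n)\|=(m^2/M^2+n^2/N^2)^{1/2}$. Then
\begin{equation}\label{hadamard}
|\det(v,w)|=MN\,\|v\|\,\|w\|\sin\theta,
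\end{equation}
where $\theta$ is the angle between $v$ and $w$ for this norm. Call an
integer matrix $g$ with columns $v_1,v_2$ \emph{adapted} if
$$
p\nmid\det g\qquad\text{and}\qquad MN\,\|v_1\|\,\|v_2\|\leq2|\det g|.
$$

\begin{lemma}\label{key}
Let $1\leq D\leq\sqrt p$, and let $\cG$ be a finite set of adapted matrices
with $|\det g|\geq D$. Let $P$ be the number of pairs $(g,g')\in\cG^2$ with
$g\sim g'$. Then
$$
\sum_{g\in\cG}|T(g\Zz^2)|\ll Z\Bigl(\frac BD\Bigr)^{1/2},
\qquad\text{where }\ B=Pp\,\|\alpha\|_2^2+|\cG|^2\sqrt p\,\|\alpha\|_1^2.
$$
\end{lemma}

\begin{proof}
We have $T(g\Zz^2)=\sum_{u\in\Zz^2}W(gu)F(gu)$. If $u_1u_2=0$, then
$gu=kv_i$ for an integer $k$ and a column $v_i$ of $g$, and the term
vanishes unless $1\leq|k|\leq\min(M,N)$. In total these terms contribute
$$
\ll|\cG|(MN)^{1/2}\|\alpha\|_1\leq Zp^{-1/4}B^{1/2},
$$
which is acceptable.

Consider the other terms. If $W(gu)\neq0$, then $\|gu\|\leq\sqrt2$. By
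Cramer's rule and \eqref{hadamard},
$$
|u_1|=\frac{|\det(gu,v_2)|}{|\det g|}\leq\frac3{\|v_1\|},
\qquad\text{and likewise}\qquad|u_2|\leq\frac3{\|v_2\|}.
$$
Let $U_i\in2^{\Zz}$ be defined by $3\leq U_i\|v_i\|<6$. Then
$|u_i|\leq U_i$, and \eqref{hadamard} gives
\begin{equation}\label{area}
U_1U_2\leq36MN/D.
\end{equation}
Only matrices with $U_1,U_2\geq1$ contribute, so there are $O(\log^2(2MN))$
pairs $(U_1,U_2)$ to consider. Fix one of them, restrict $g$ to the
matrices that give this pair, and let $\cU$ be the set of $u\in\Zz^2$ with
$1\leq|u_i|\leq U_i$ for $i=1,2$.

We first remove the weight. The function $w_g(t)=W(t_1U_1v_1+t_2U_2v_2)$ is
supported in $[-1,1]^2$. Its derivatives of order at most $3$ are $O(1)$,
because $\|U_iv_i\|<6$. Hence
$$
W(gu)=\int_{\Rr^2}\widehat w_g(\xi)\,
e\Bigl(\frac{\xi_1u_1}{U_1}+\frac{\xi_2u_2}{U_2}\Bigr)d\xi,
\qquad\widehat w_g(\xi)\ll(1+|\xi|)^{-3},
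$$
uniformly in $g$. It follows that
$$
\sum_g\Bigl|\sum_{u\in\cU}W(gu)F(gu)\Bigr|
\ll\max_{|\beta_u|\leq1}\sum_g\Bigl|\sum_{u\in\cU}\beta_uF(gu)\Bigr|
=\max_{|\sigma_g|\leq1}\sum_{u\in\cU}\Bigl|\sum_g\sigma_gF(gu)\Bigr|.
$$

Let $\nu(r)$ be the number of $u\in\cU\setminus p\Zz^2$ with slope $r$
modulo $p$. By Cauchy's inequality and \eqref{orth}, the last sum over $u$
is
$$
\sum_{r\in\Pp}\nu(r)\Bigl|\sum_g\sigma_gF(gr)\Bigr|
\ll\Bigl(\sum_r\nu(r)^2\Bigr)^{1/2}B^{1/2}.
$$
Now $\sum_r\nu(r)^2$ is at most the number of $u,u'\in\cU$ with
$u_1u_2'\equiv u_2u_1'\bmod p$. Given $u_1$ and $u_2'$, there are
$O(1+U_1U_2/p)$ possible values of the non-zero integer $u_2u_1'$. Each has
$O((MN)^\eta)$ factorizations. By \eqref{area},
$$
\sum_r\nu(r)^2\ll\frac{(MN)^\eta}D\Bigl(MN+\frac{M^2N^2}p\Bigr).
$$
Summing over the pairs $(U_1,U_2)$ gives the lemma.
\end{proof}

\subsection{Shears}

Suppose that $M\geq RN$. Let $\cG$ consist of the matrices
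$\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ with $b$ an
integer, $1\leq b\leq R$. Their columns have norms $1/M$ and at most
$\sqrt2/N$, so they are adapted. Two of them satisfy $g\sim g'$ only if
they are equal, so $P=|\cG|=\lfloor R\rfloor$. Finally, $g\Zz^2=\Zz^2$ for
each of them. Lemma \ref{key} with $D=1$ gives
$$
R\,|T(\Zz^2)|\ll Z\bigl(Rp\,\|\alpha\|_2^2+R^2\sqrt p\,\|\alpha\|_1^2\bigr)^{1/2},
$$
which proves the proposition in this case.

\subsection{Sublattices of prime index}

It remains to prove the bound with $\rho=R$. Let $\ell$ be a prime with
$R<\ell\leq2R$, so that $\ell<p$, and let $\Lambda$ be a sublattice of
index $\ell$ in $\Zz^2$. For the norm $\|\cdot\|$, let $v_1$ be a shortest
non-zero vector of $\Lambda$, and let $v_2$ be a shortest vector of
$\Lambda\setminus\Rr v_1$. By Lagrange--Gauss reduction, $v_1$ and $v_2$
form a basis of $\Lambda$, and the angle between them lies in
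$[\pi/3,2\pi/3]$. By \eqref{hadamard}, the matrix $g=(v_1,v_2)$ is adapted.
Let $\cG$ contain one such matrix for each pair $(\ell,\Lambda)$. Then
$|\cG|\ll R^2$, and we claim that
\begin{equation}\label{pairs}
P\ll R^2.
\end{equation}

First, the entries of $g$ are at most $\ell$ in absolute value. Indeed,
$\Lambda$ contains $(\pm\ell,0)$ and $(0,\pm\ell)$. So a vector of
$\Lambda$ with a larger coordinate is a sum of two shorter non-zero vectors
of $\Lambda$, and this is impossible for $v_1$ and for $v_2$.

Now let $g,g'\in\cG$ with $g\sim g'$. The integer matrix
$(\det g)\,g'g^{-1}$ is diagonal modulo $p$, and its entries are at most
$8R^2<p$ in absolute value. It is therefore diagonal. In other words, each
row of $g'$ is a rational multiple of the corresponding row of $g$. If one
of the two matrices has both rows primitive, it is determined by the other
up to the signs of its rows. There are at most $8|\cG|$ such pairs. On the
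other hand, a row of $g$ that is not primitive is divisible by
$\ell=|\det g|$, and then $\Lambda$ is $\ell\Zz\times\Zz$ or
$\Zz\times\ell\Zz$. So only $O(R)$ matrices of $\cG$ have such a row, and
they form $O(R^2)$ pairs. This proves \eqref{pairs}.

\subsection{End of the proof}

Apply Lemma \ref{key} to $\cG$ with $D=R$. Apply it also, with
$D=R^3\leq\sqrt p$, to the matrices $\ell g$, where $g\in\cG$ and
$\ell=|\det g|$. These are again adapted, and they have the same values of
$|\cG|$ and $P$. We obtain
$$
\sum_{R<\ell\leq2R}\sum_{\Lambda}
\bigl(|T(\Lambda)|+\ell\,|T(\ell\Lambda)|\bigr)
\ll Z\bigl(Rp\,\|\alpha\|_2^2+R^3\sqrt p\,\|\alpha\|_1^2\bigr)^{1/2}.
$$
Moreover, \eqref{trivial} gives
$\ell^2\,T(\ell^2\Zz^2)\ll Zp^{1/4}\|\alpha\|_1$. By Chebyshev's estimate
there are $\gg R/\log p$ primes in $(R,2R]$. Averaging the identity of
Lemma \ref{hecke} over them, we conclude that
$$
T(\Zz^2)\ll
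Z\Bigl(\frac pR\,\|\alpha\|_2^2+R\sqrt p\,\|\alpha\|_1^2\Bigr)^{1/2}\log p.
$$
This proves Proposition \ref{prop}.\qed

\end{document}
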